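\documentclass[envcountsame,english]{llncs}

\usepackage{babel}
\usepackage{latexsym,amssymb,amsmath,array,enumerate}

\newcommand{\m}[1]{\mathsf{#1}}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\from}{\leftarrow}
\newcommand{\sq}{\rightsquigarrow}
\newcommand{\op}{\bar{p}}

\begin{document}

\pagestyle{plain}

\title{Transfinite Decreasing Diagrams for Commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Three labels suffice to prove any confluent system confluent by decreasing
diagrams. For commutation the label hierarchy was known to be strict up to
$\omega$. We prove that it is strict at every ordinal. All countable levels
are already separated by countable, finitely branching systems. These come
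from a translation of relative termination problems into commuting systems,
under which a decreasing labeling exists precisely when the problem
terminates. As a consequence, provability of commutation by decreasing
diagrams is $\Pi^1_1$-hard for computable systems.
\end{abstract}

\section{Introduction}

The subject of this paper is the number of labels needed to prove that two
rewrite relations commute. The \emph{decreasing diagrams} technique of van
Oostrom~\cite{vO94} establishes both confluence and commutation by assigning
labels from a well-founded order to rewrite steps. For confluence, the role
of this order is now understood. Natural numbers suffice for countable
systems~\cite{vO94t}, and in fact two labels do~\cite{EKO20}.
Ivanov~\cite{I25} showed that systems of cardinality $\aleph_1$ need up to
three labels, and recently Endrullis, Ivanov, and van Raamsdonk~\cite{EIR26}
proved that three suffice for every confluent system.

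Commutation behaves differently. The technique is incomplete for
it~\cite{EK13}, and the size of the label set matters. Endrullis, Klop, and
Overbeek~\cite{EKO20} introduced the class $\DC_\theta$ of systems whose
commutation is provable with labels below the ordinal $\theta$, and obtained
\[
\DC_1 \subsetneq \DC_2 \subsetneq \DC_3 \subsetneq \cdots
\subsetneq \DC_\omega
\]
Their result stops at $\omega$. To our knowledge it has remained open whether
the hierarchy continues, and even whether an infinite label is ever needed.
The obstacle is that a diagram compares only finitely many steps, and either
step of its peak may take the large label.

We settle the problem with two results. The first and main one concerns
countable systems, for which the hierarchy turns out to have length exactly
$\omega_1$. Its labeling resembles that of Hirokawa and
Middeldorp~\cite{HM09,HM13}, who read labels off the source of a step and
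compare them by relative rewriting, so that relative termination~\cite{G90}
supplies the well-founded order. We show that this passage can be reversed.
From a relative termination problem we build a commuting system on which such
a labeling is optimal: \emph{every} decreasing labeling yields a termination
proof, and its labels reach the ordinal height of the problem.

The second result is that the hierarchy is strict at every ordinal. It
necessarily uses uncountable systems, which we obtain by diagonalizing
against all labelings with small labels.

Section~\ref{dd} fixes notation and gives a version of the decreasing
diagrams theorem that counts the steps with the largest label. The
translation of relative termination is the topic of Section~\ref{relative}.
Section~\ref{uncountable} deals with arbitrary ordinals.
Section~\ref{hierarchy} collects the consequences for the hierarchy and for
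computational complexity, and Section~\ref{conclusion} lists some remaining
questions.

\section{Decreasing Diagrams}
\label{dd}

Throughout, an abstract rewrite system (ARS) is a set with two binary
relations $\to$ and $\sq$. Accordingly there are two \emph{kinds} of steps.
The ARS is \emph{commuting} if
${\from^* \cdot \sq^*} \subseteq {\sq^* \cdot \from^*}$.
A \emph{peak} is a pair of steps $b \from a \sq c$. A \emph{valley} from $b$
to $c$ is a pair of rewrite sequences $b \sq^* d \from^* c$, called its left
and right \emph{leg}.

A \emph{labeling} assigns an ordinal to every step. Consider a peak
$b \from a \sq c$ in which $a \to b$ has label $\alpha$ and $a \sq c$ has
label $\beta$, and let $m = \max(\alpha,\beta)$. A valley from $b$ to $c$ is
\emph{decreasing} for this peak if its legs have the form
\[
b \sq_{<\alpha}^* \cdot \sq_\beta^= \cdot \sq_{<m}^* d
\qquad\qquad
c \to_{<\beta}^* \cdot \to_\alpha^= \cdot \to_{<m}^* d
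\]
where subscripts constrain the labels. In particular:
\begin{itemize}
\item[(D)]
No label in a decreasing valley exceeds $m$, and each leg has at most one
step with label $m$.
\end{itemize}
A labeling is decreasing if every peak has a decreasing valley. We write
$\DC_\theta$ for the class of ARSs with a decreasing labeling whose labels
are smaller than $\theta$, and $\DC$ for the union of these classes. Nothing
is gained by allowing a well-founded partial order or several labels per
step: replace labels by their ranks and keep the least label of each step.

The following result is due to van Oostrom~\cite{vO94}; see
also~\cite{vO08}.

\begin{theorem}
\label{sound}
Every ARS in $\DC$ is commuting.
\qed
\end{theorem}

\begin{example}
\label{self}
Suppose that ${\to} \cup {\sq}$ is terminating and every peak has a valley.
Labeling each step by the height of its source makes all these valleys
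decreasing. If the ARS is also finitely branching then all heights are
finite, so it belongs to $\DC_\omega$. Hence finitely branching systems
beyond $\DC_\omega$ must admit infinite rewrite sequences.
\end{example}

Let ${\Rightarrow} = {\from} \cup {\sq}$. A \emph{walk} is a finite
$\Rightarrow$-sequence in which the kind of every step is recorded. So it
traverses $\to$-steps backward and $\sq$-steps forward. Peaks and valleys are
walks, and in a commuting ARS we have
${\Rightarrow^*} \subseteq {\sq^* \cdot \from^*}$ by induction on the length
of walks. A \emph{cycle} is a non-empty walk that ends where it starts. Given
a labeling and an ordinal $\mu$, a walk is \emph{$\mu$-bounded} if none of
its labels exceeds $\mu$. Its \emph{weight} is then the number of its steps
with label $\mu$.

The next lemma is implicit in the multiset measure of~\cite{vO94}. We derive
it directly from Theorem~\ref{sound}.

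\begin{lemma}
\label{count}
Fix a decreasing labeling. For every $\mu$-bounded walk from $a$ to $b$ there
is a $\mu$-bounded valley from $a$ to $b$ whose weight is not larger.
\end{lemma}
\begin{proof}
We equip objects with two counters $r, s \in \NN$. A step $a \to a'$ with
label $\alpha \leqslant \mu$ gives rise to the steps
$(a,r,s) \to (a',r',s)$ with label $\alpha$, where $r' = r+1$ if
$\alpha = \mu$ and $r' = r$ otherwise. We add \emph{idle} steps
$(a,r,s) \to (a,r+1,s)$ with label $\mu$. The relation $\sq$ is treated
likewise, using the counter $s$.

This labeling is decreasing. A peak with an idle step is closed by performing
its two steps in the opposite order. For any other peak, with labels $\alpha$
and $\beta$, take a decreasing valley in the given ARS. If $\beta = \mu$ and
the optional $\beta$-step of the left leg is absent, put an idle step in its
place. Do the same for $\alpha$ in the right leg. Now the left leg has one
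step with label $\mu$ if $\beta = \mu$ and none otherwise, and similarly for
the right leg. So the legs end with the same counters.

Suppose the given walk has $k$ steps of kind $\to$ and $l$ steps of kind
$\sq$ with label $\mu$. It lifts to a walk from $(a,k,0)$ to $(b,0,l)$, and
Theorem~\ref{sound} provides a valley between these objects. As $\sq$
preserves the first counter and $\to$ the second, the legs meet in an object
$(d,k,l)$. Hence the valley has weight $k+l$. We conclude by erasing the
counters and the idle steps.
\qed
\end{proof}

\section{Decreasingness via Relative Termination}
\label{relative}

Let $\to_\RR$ and $\to_\SS$ be relations on a countable set $I$, for instance
the rewrite relations of two term rewrite systems (TRSs). We write
$i \succ j$ if $i \to_\SS^* \cdot \to_\RR^{} \cdot \to_\SS^* j$. We add a
fresh element $\bot$ and put $i \succ \bot$ for all $i \in I$. An element $i$
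is \emph{terminating} if no infinite $\succ$-sequence starts from it, that
is, if $\RR$ terminates relative to $\SS$ from $i$. In that case it has the
\emph{height}
\[
|i| = \sup\,\{ |j| + 1 \mid i \succ j \}
\]
So $|\bot| = 0$ and all other heights are positive. For each $i \in I$ we fix
a sequence $i_0, i_1, i_2, \dots$ of elements $j$ with $i \succ j$, in which
every such $j$ occurs infinitely often.

The goal of this section is Theorem~\ref{main}, which turns $i$ into an ARS
$\AA_i$ that needs the label $|i|$. This ARS is an infinite sequence of
stages, and stage $n$ contains two copies of $\AA_{i_n}$. Advancing to the
next stage plays the role of a weak step, along which labels may stay equal.
Entering a copy plays the role of a strict step. In what follows $n$ ranges
over $\NN$, $p$ over $\{0,1\}$, and $\op = 1-p$.

\begin{definition}
\label{construction}
The ARS $\AA_\bot$ has one object, denoted by both $x_\bot$ and $y_\bot$, and
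no steps. The ARSs $\AA_i$ with $i \in I$ are defined simultaneously as the
least ones satisfying the following clauses. The objects of $\AA_i$ are
$\m{u}(n,p)$, $\m{v}(n,p)$, and the triples $(n,p,a)$ with $a$ an object of
$\AA_{i_n}$. We put $x_i = \m{v}(0,0)$ and $y_i = \m{v}(0,1)$. Writing
$(n,p,x)$ and $(n,p,y)$ for $(n,p,x_{i_n})$ and $(n,p,y_{i_n})$, the steps of
$\AA_i$ are
\begin{alignat*}{4}
(1)\quad && \m{u}(n,p) &\sq \m{v}(n,p) & \qquad\qquad
(2)\quad && \m{u}(n,p) &\to (n,p,y) \\
(3)\quad && \m{v}(n,p) &\to (n,p,x) &
(4)\quad && \m{v}(n,p) &\sq (n,\op,x) \\
(5)\quad && (n,p,a) &\to \m{v}(n+1,p) &
(6)\quad && (n,p,a) &\sq \m{u}(n+1,\op)
\end{alignat*}
together with the \emph{inner} steps $(n,p,a) \to (n,p,a')$ and
$(n,p,a) \sq (n,p,a')$ for all steps $a \to a'$ and $a \sq a'$ of
$\AA_{i_n}$, respectively.
\end{definition}

The objects $\m{u}(n,p)$ and $\m{v}(n,p)$ have \emph{level} $2n$, and
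$(n,p,a)$ has level $2n+1$. All three have \emph{parity} $p$. Steps (2)--(6)
raise the level by one. Among them, those of kind $\to$ preserve the parity
and those of kind $\sq$ change it. The remaining steps preserve both level
and parity.

Unfolding the triples, an object of $\AA_i$ consists of a finite sequence of
pairs $(n,p)$, its \emph{address}, followed by $\m{u}(n',p')$,
$\m{v}(n',p')$, or $x_\bot$. The objects whose address starts with $\pi$ form
a copy of some $\AA_j$, which we call \emph{the copy $\pi$}. We call $j$ the
\emph{type} of $\pi$. Thus the empty address has type $i$, and $\pi(n,p)$ has
type $j_n$ if $\pi$ has type $j$. The steps (1)--(6) of a copy are its
\emph{own} steps. Every step of $\AA_i$ is an own step of exactly one copy.

Given a cycle, let $\pi$ be a shortest address such that the cycle contains
an own step of the copy $\pi$. No step of the cycle changes the first $|\pi|$
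entries of an address, where $|\pi|$ is the length of $\pi$. Hence the whole
cycle consists of steps of the copy $\pi$. We call $\pi$ the \emph{home} of
the cycle.

The first lemma requires no termination assumption.

\begin{lemma}
\label{basic}
The ARS $\AA_i$ is countable, finitely branching, and commuting, and the
relation ${\to} \cup {\sq}$ is acyclic.
\end{lemma}
\begin{proof}
Countability is clear. An object with an address of length $k$ is the source
of at most $k+1$ steps of each kind. A cyclic rewrite sequence would, as
above, lie in a copy of which it uses an own step. The level in that copy
cannot change along the sequence, so the step has the form (1). But
$\m{u}(n,p)$ is reached only by steps (6), which raise the level.

For commutation we show that there is a valley between any two objects $b$
and $c$ of $\AA_i$ with $i \in I$. We have
$\m{v}(n,p) \sq^* \m{v}(n+1,p)$ by (4), (6), (1), and
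$\m{v}(n,p) \to^* \m{v}(n+1,p)$ by (3), (5). So $b \sq^* \m{v}(n,p)$ and
$c \to^* \m{v}(n,q)$ for some $n$, $p$, and $q$. If $p \neq q$ then
$\m{v}(n,p) \sq (n,q,x) \from \m{v}(n,q)$.
\qed
\end{proof}

The labeling for the upper bound resembles that of~\cite{HM09}. A step is labeled by the
type of the copy in which it takes place, and types are compared by relative
rewriting.

\begin{lemma}
\label{upper}
If $i$ is terminating then $\AA_i \in \DC_{|i|+1}$.
\end{lemma}
\begin{proof}
In a copy of type $j$ we label the own steps (2)--(6) by $|j|$ and the own
steps (1) by $0$. We show by induction on $|i|$ that this labeling is
decreasing. There is nothing to prove for $\bot$, so let $|i| > 0$. All inner
steps have labels smaller than $|i|$. Moreover, every $\AA_j$ has valleys
from $x_j$ to $y_j$ and from $y_j$ to $x_j$: they are empty if $j = \bot$,
and otherwise consist of a step (4) and a step (3). We distinguish five cases
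for a peak.
\begin{enumerate}
\item
The peak $(n,p,y) \from \m{u}(n,p) \sq \m{v}(n,p)$ is closed by
\[
(n,p,y) \sq^* \cdot \from^* (n,p,x) \from \m{v}(n,p)
\]
where the starred sequences consist of inner steps.
\item
The peak $(n,p,x) \from \m{v}(n,p) \sq (n,\op,x)$ is closed by
\[
(n,p,x) \sq \m{u}(n+1,\op) \sq \m{v}(n+1,\op) \from (n,\op,x)
\]
where the second step has label $0$.
\item
The peak $\m{v}(n+1,p) \from (n,p,a) \sq \m{u}(n+1,\op)$ is closed by
\[
\m{v}(n+1,p) \sq (n+1,\op,x) \sq^* \cdot \from^* (n+1,\op,y)
\from \m{u}(n+1,\op)
\]
again with inner steps in the middle.
\item
A peak of a step (5) or (6) and an inner step is closed by a single step (5)
or (6), because the targets of these steps do not depend on $a$.
\item
A peak of two inner steps is covered by the induction hypothesis.
\end{enumerate}
In the first four cases, a step with label $|i|$ occurs only at the beginning
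of a leg, and only if the step of the same kind in the peak has label $|i|$.
All other labels are smaller than $|i|$. So these valleys are decreasing.
\qed
\end{proof}

Other valleys exist, and an arbitrary decreasing labeling is free to use
them. However, their first steps are prescribed.

\begin{lemma}
\label{forced}
Consider a valley from $b$ to $c$ in $\AA_i$, where $b$ and $c$ have the same
level, $b$ has parity $p$, and $c$ has parity $\op$.
\begin{enumerate}[(a)]
\item
If the level is $2n$ then the left leg contains the step
$\m{v}(n,p) \sq (n,\op,x)$, as its first step if $b = \m{v}(n,p)$. The right
leg starts with a step (2) or (3).
\item
If the level is $2n+1$ then the left leg starts with inner steps followed by
steps (6) and (1), and the right leg starts with inner steps followed by a
step (5). Both initial parts end in $\m{v}(n+1,\op)$.
\end{enumerate}
\end{lemma}
\begin{proof}
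Steps that preserve the level also preserve the parity, so both legs must
leave the common level. This gives (a) and, apart from the step (1), also
(b). In (b) the left leg reaches $\m{u}(n+1,\op)$. It cannot end there,
because this object differs from $c$ and is not the target of a $\to$-step.
Hence it continues with (1).
\qed
\end{proof}

We now come to the lower bound. Its proof pushes a cycle through the stages.
The weight of the cycle can drop only finitely often, and from then on the
parts that are left behind in the copies have strictly smaller labels.

\begin{lemma}
\label{lower}
Fix a decreasing labeling of $\AA_i$. If $\pi$ is the home of a $\mu$-bounded
cycle then the type $j$ of $\pi$ is terminating and $|j| \leqslant \mu$.
\end{lemma}
\begin{proof}
We use induction on $\mu$ and, for fixed $\mu$, on the length of $\pi$. If a
proper prefix of $\pi$ is the home of a $\mu$-bounded cycle then the claim
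follows from the induction hypothesis, since $j$ is reached from the type of
that prefix by $\succ$-steps. So assume there is no such prefix. Then every
$\mu$-bounded cycle that meets the copy $\pi$ has a home extending $\pi$, and
hence consists of steps of the copy $\pi$.

Each valley below is obtained from Lemma~\ref{count} for a part of such a
cycle. Together with the rest of the cycle it forms a $\mu$-bounded closed
walk, so it lies in the copy $\pi$ too. We may therefore omit the prefix
$\pi$ and apply Lemma~\ref{forced} to $\AA_j$. Let $C_n$ be the cycle
\[
(n,0,x) \from \m{v}(n,0) \sq (n,1,x) \from \m{v}(n,1) \sq (n,0,x)
\]

\medskip\noindent
\emph{Claim 1: Some $C_n$ is $\mu$-bounded.}
The given cycle contains one of the steps (2)--(6), because it contains an
own step and a walk can enter $\m{u}(n,p)$ only by (2) or (6). Consider a
maximal stretch of the cycle on its least level. The cycle enters this
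stretch by a $\to$-step, traversed backward, and leaves it by a $\sq$-step.
So the objects $b$ and $c$ just before and after the stretch have the same
level and different parities. Take $\mu$-bounded valleys from $b$ to $c$ and
from $c$ to $b$. By Lemma~\ref{forced} they form a cycle through $\m{v}(n,0)$
and $\m{v}(n,1)$, for some $n$. Next take $\mu$-bounded valleys in both
directions between these two objects. By Lemma~\ref{forced}(a) the first
steps of their four legs are the four steps of $C_n$.

\medskip\noindent
\emph{Claim 2: If $C_n$ is $\mu$-bounded then so is $C_{n+1}$, and $\mu > 0$.
Moreover, there is a $\mu$-bounded closed walk $Z_{n+1}$ through $(n+1,0,x)$
and $(n+1,0,y)$ such that the weights of $C_{n+1}$ and $Z_{n+1}$ add up to at
most the weight of $C_n$.}
We transform $C_n$ in three rounds. Each keeps the cycle $\mu$-bounded and
does not increase its weight.
\begin{enumerate}
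\item
For both values of $p$, replace the peak from $(n,p,x)$ to $(n,\op,x)$ by a
valley. By Lemma~\ref{forced}(b) we can cut both legs at $\m{v}(n+1,\op)$.
The new cycle is composed of two walks
\[
\m{v}(n+1,p) \from^+ (n,p,x) \sq^+ \m{u}(n+1,\op) \sq \m{v}(n+1,\op)
\]
It has at least six steps and weight at most four. So one of its labels is
smaller than $\mu$, and $\mu > 0$.
\item
Replace the parts from $\m{v}(n+1,p)$ to $\m{u}(n+1,\op)$ by valleys. By
Lemma~\ref{forced}(a) the two walks become
\[
\m{v}(n+1,p) \sq (n+1,\op,x) \Rightarrow^* (n+1,\op,y)
\from \m{u}(n+1,\op) \sq \m{v}(n+1,\op)
\]
\item
Replace the final peak of each walk by a valley. Its right leg is non-empty,
because $(n+1,\op,y)$ has a higher level than $\m{v}(n+1,\op)$. So this leg
starts with (3), and we obtain
\[
\m{v}(n+1,p) \sq (n+1,\op,x) \Rightarrow^* (n+1,\op,y)
\Rightarrow^* (n+1,\op,x) \from \m{v}(n+1,\op)
\]
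\end{enumerate}
The first and last steps of these two walks are the steps of $C_{n+1}$. We
take for $Z_{n+1}$ the middle part of the walk with $\op = 0$. This proves
the claim.

\medskip
By the two claims, the weights of the cycles $C_n$ are eventually defined and
non-increasing, and hence eventually constant. So for all sufficiently large
$n$ every label in $Z_n$ is smaller than $\mu$.

Now let $j \succ k$. We show that $k$ is terminating with $|k| < \mu$, which
completes the proof. For $k = \bot$ this follows from $\mu > 0$. Otherwise
choose a sufficiently large $n$ with $j_n = k$. Since $x_k \neq y_k$, the
walk $Z_n$ is a cycle. It is $\mu'$-bounded for some $\mu' < \mu$. It
contains an object with address $\pi(n,0)$, so its home is a prefix of
$\pi(n,0)$. By the induction hypothesis the type of this home is terminating
with height at most $\mu'$. The same then holds for the type $k$ of
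$\pi(n,0)$.
\qed
\end{proof}

The two bounds match.

\begin{theorem}
\label{main}
Let $i \in I$ and let $\theta$ be an ordinal. The commuting ARS $\AA_i$
belongs to $\DC_\theta$ if and only if $i$ is terminating and $|i| < \theta$.
\end{theorem}
\begin{proof}
The ``if'' direction is Lemma~\ref{upper}. Conversely, take a decreasing
labeling with labels below $\theta$. The cycle $C_0$ in $\AA_i$ has the empty
address as its home, and it is $\mu$-bounded for some $\mu < \theta$. So
Lemma~\ref{lower} applies.
\qed
\end{proof}

\begin{example}
\label{omega}
Let $I$ be the set of ground terms for the TRSs
\begin{xalignat*}{2}
\RR &= \{ \m{f}(\m{s}(z)) \to \m{f}(z) \} &
\SS &= \{ \m{g}(z) \to \m{g}(\m{s}(z)),\; \m{g}(z) \to \m{f}(z) \}
\end{xalignat*}
over $\{ \m{0}, \m{s}, \m{f}, \m{g} \}$. The $\succ$-successors of
$\m{g}(\m{0})$ are $\bot$ and the terms $\m{f}(\m{s}^n(\m{0}))$, which have
height $n+1$. Hence $|\m{g}(\m{0})| = \omega$. The ARS $\AA_{\m{g}(\m{0})}$
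has a decreasing labeling, but none by natural numbers. If we add the rule
$\m{f}(z) \to \m{g}(z)$ to $\SS$ then $\m{g}(\m{0}) \succ \m{g}(\m{0})$. The
resulting ARS is still commuting, but it has no decreasing labeling at all.
\end{example}

\section{Uncountable Ordinals}
\label{uncountable}

The cycles of the previous section visit only countably many copies. To reach
uncountable ordinals we use a different construction. We prescribe valleys
for selected peaks only, and close all other peaks by fresh squares, as in
the tiling of reduction diagrams~\cite{KOV00}.

\begin{definition}
A \emph{frame} is an ARS with a set of \emph{marked} peaks such that for
every marked peak $b \from a \sq c$ there are exactly two walks from $b$ to
$c$: the peak itself and a valley. A labeling \emph{fits} the frame if for
every marked peak this valley is decreasing.
\end{definition}

\begin{lemma}
\label{completion}
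For every frame $\PP$ there is an ARS $\widehat{\PP}$ such that, for all
$\theta$, we have $\widehat{\PP} \in \DC_\theta$ if and only if some labeling
with labels below $\theta$ fits $\PP$.
\end{lemma}
\begin{proof}
We extend $\PP$ in $\omega$ rounds and let $\widehat{\PP}$ be the union. In
each round, for every unmarked peak $b' \from a' \sq c'$ that is present and
has not been treated yet, we add a fresh object $d$ and the steps
$b' \sq d \from c'$. A fitting labeling extends to a decreasing one: give
each new step the label of the step of the same kind in its peak.

For the converse it suffices to show that no round adds a walk from $b$ to
$c$, for any marked peak $b \from a \sq c$. Then this peak has only one
valley in $\widehat{\PP}$, so every decreasing labeling restricts to a
fitting one. Consider the first round that adds such a walk. A fresh object
$d$ of this round can be traversed only as $b' \sq d \from c'$. Replacing all
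these traversals by the corresponding peaks $b' \from a' \sq c'$ gives a walk
from $b$ to $c$ that existed before the round and contains an unmarked peak.
This is impossible, as the only such walks were the marked peak and its
valley.
\qed
\end{proof}

For a step $e$, we write $e^-$ and $e^+$ for its first and last object when
it is traversed in a walk. So $e$ is either $e^- \sq e^+$ or
$e^- \from e^+$.

Suppose a valley $W$ is the only walk from $s$ to $t$ in a frame. To
\emph{cap} $W$ is to add fresh objects $a$, $b$, $c$ and the steps
\[
b \from a \sq c \qquad\qquad b \sq s \qquad\qquad t \from c
\]
and to mark the peak $b \from a \sq c$. Its valley is $W$ extended by the
other two steps, which we call \emph{auxiliary}. No walk can enter $b$ or
leave $c$. Hence capping creates no walks between old objects, and capping
any number of valleys simultaneously yields a frame.

Each frame constructed below ends with one such simultaneous capping. The
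steps in the peaks of these last caps are its \emph{top steps}. They have the
following property:
\begin{itemize}
\item[(T)]
If $e$ and $f$ are top steps of the same kind and $W$ is a walk from $e^-$ to
$f^+$, then $e = f$ and $W$ consists of this step.
\end{itemize}
Indeed, in a cap the only non-empty walk starting in $a$ is $a \sq c$, and
the only non-empty walk ending in $a$ is $b \from a$.

In the successor case of the next lemma, two large labels in one leg force a
larger label at the peak. This mechanism also underlies the separation of the
finite levels in~\cite{EKO20}.

\begin{lemma}
\label{frames}
For every ordinal $\gamma$ there is a frame $\PP_\gamma$ such that
\begin{enumerate}[(a)]
\item
some fitting labeling has no label greater than $\gamma$, and
\item
every fitting labeling gives some top step a label of at least $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\gamma$. To obtain $\PP_0$, cap the empty valley at a
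single object. The labeling that is constantly $0$ fits, and (b) is trivial.

\medskip\noindent
\emph{Successor case.}
Consider the directed graph $G$ with the nine vertices $0$, $1, \dots, 4$,
$1', \dots, 4'$ and the following ten edges, each of which is assigned a
kind:
\[
\begin{array}{c@{\qquad}ccccc}
\text{kind} \sq & (0,1) & (2,3) & (0,4) & (2',1') & (3',4') \\[.5ex]
\text{kind} \to & (0,1') & (2',3') & (0,4') & (2,1) & (3,4)
\end{array}
\]
The only directed paths with more than one edge are $2,3,4$ and $2',3',4'$.
So $G$ is acyclic and each edge is the only path between its endpoints.

Take a copy of $\PP_\gamma$ for every vertex. For every edge $(k,l)$ and all
top steps $e$ in copy $k$ and $f$ in copy $l$ that have the kind of this
edge, add a \emph{link} of the same kind that is traversed from $e^+$ to
$f^-$. Since $G$ is acyclic, no walk leaves a copy and returns to it. So we
still have a frame. A walk from $e^-$ to $f^+$ uses exactly one link, and
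this link belongs to the edge $(k,l)$. By (T), applied in both copies, the
walk consists of $e$, the link from $e^+$ to $f^-$, and $f$. It is a valley,
because its steps have the same kind. We obtain $\PP_{\gamma+1}$ by capping
all these valleys.

For (a), label the copies according to the induction hypothesis, links and
new auxiliary steps by $0$, and the new top steps by $\gamma+1$.

For (b), consider a fitting labeling. Choose in every copy one of its top
steps with a label of at least $\gamma$, and color the vertex by the kind of
this step. We claim that some edge has both endpoints colored by its own
kind. Suppose not. If $0$ has color $\sq$ then the edges $(0,1)$, $(2,1)$,
$(2,3)$, $(3,4)$ successively force the colors $\to$, $\sq$, $\to$, $\sq$ on
$1$, $2$, $3$, $4$. The edge $(0,4)$ now gives a contradiction. If $0$ has
color $\to$ then the same argument applies to the primed vertices. So some
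new cap has two steps with labels of at least $\gamma$ in one leg of its
valley. By (D), one of its top steps has a label greater than $\gamma$.

\medskip\noindent
\emph{Limit case.}
Let $\lambda$ be a limit ordinal. For every $t < \lambda$, let $\QQ_t$ be a
fresh copy of the disjoint union of the frames $\PP_\gamma$ with
$\gamma < \lambda$. Its top steps are those of its components, so (T) holds.
A \emph{selection} is a function $F$ that picks a top step $F(t)$ of $\QQ_t$
for every $t < \lambda$. To the union of the frames $\QQ_t$ we add an object
$o$, objects $r_{t,K}$ for all $t < \lambda$ and both kinds $K$, objects
$c_F$ for all selections $F$, and the steps
\begin{alignat*}{3}
o &\to r_{t,K} & \qquad
r_{t,K} &\sq e^- & \quad
&\text{for all top steps $e$ of $\QQ_t$ of kind $K$} \\
o &\sq c_F &
c_F &\to F(t)^+ &
&\text{for all $t < \lambda$}
\end{alignat*}
We mark the peak $r_{t,K} \from o \sq c_F$ whenever $F(t)$ has kind $K$.

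No walk enters an object $r_{t,K}$ or leaves an object $c_F$, and $o$ is
adjacent only to these objects. So there are no new walks between old
objects. For a new marked peak, a walk from $r_{t,K}$ to $c_F$ is either the
peak itself, or it enters $\QQ_t$ at $e^-$ for a top step $e$ of kind $K$ and
leaves it at $F(t)^+$. In the latter case (T) shows that it is the valley
that runs through the single step $F(t)$ of $\QQ_t$. Hence we have a frame.
Furthermore, each step with source $o$ is the only walk between its
endpoints. We obtain $\PP_\lambda$ by capping each of these steps.

For (a), label each $\QQ_t$ according to the induction hypothesis. Give label
$\lambda$ to the steps with source $o$ and to the new top steps, and label
$0$ to all other new steps. The valleys of the marked peaks at $o$ have
labels below $\lambda$. The valley of a new cap has a single step with label
$\lambda$, and its other steps have label $0$. So the labeling fits.

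For (b), suppose a fitting labeling gives all top steps of $\PP_\lambda$
labels below $\lambda$. By (D), the same holds for all steps with source $o$.
By the induction hypothesis, the labels of the top steps of each $\QQ_t$ are
not bounded below $\lambda$. So there is a selection $F$ such that, for every
$t$, the label of $F(t)$ exceeds $t$ and the labels of both steps
$o \to r_{t,K}$. Let $\beta$ be the label of $o \sq c_F$. For each $t$, the
step $F(t)$ lies in the valley of a marked peak $r_{t,K} \from o \sq c_F$. By
(D), its label is at most $\beta$. Hence $\beta > t$ for all $t < \lambda$,
contradicting $\beta < \lambda$.
\qed
\end{proof}

\begin{theorem}
\label{all}
For every ordinal $\gamma$ there is an ARS in
$\DC_{\gamma+1} \setminus \DC_\gamma$.
\end{theorem}
\begin{proof}
By Lemmata~\ref{completion} and~\ref{frames}, the ARS $\widehat{\PP_\gamma}$
has this property.
\qed
\end{proof}

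\section{The Hierarchy}
\label{hierarchy}

We can now describe the hierarchy completely, both in general and for
countable systems. Table~\ref{summary} compares the outcome with the
situation for confluence.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}l@{\qquad}l@{\qquad}l@{}}
\hline \\[-1ex]
& countable systems & all systems \\[1ex]
confluence & $2$ \cite{EKO20} & $3$ \cite{I25,EIR26} \\
commutation, previously & at least $\omega$ \cite{EKO20}
& at least $\omega$ \cite{EKO20} \\
commutation, Corollary~\ref{strict} & $\omega_1$ & none \\[1ex]
\hline
\end{tabular}
\end{center}
\caption{The least ordinal at which the label hierarchy becomes stationary}
\label{summary}
\end{table}

\begin{corollary}
\label{strict}
For every ordinal $\theta > 0$ there is an ARS in $\DC_\theta$ that belongs
to no $\DC_\gamma$ with $\gamma < \theta$. It can be chosen countable if and
only if $\theta$ is countable, and then it can also be chosen finitely
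branching and acyclic.
\end{corollary}
\begin{proof}
For $\theta = \gamma+1$ we use Theorem~\ref{all}. If $\gamma$ is countable
and positive, let $I$ be the set of ordinals $\beta$ with
$1 \leqslant \beta \leqslant \gamma$, let $\to_\RR$ be the order $>$, and let
$\to_\SS$ be empty. Then $|\gamma| = \gamma$, so $\AA_\gamma$ is as required
by Lemma~\ref{basic} and Theorem~\ref{main}. For $\gamma = 0$ a single step
will do. For a limit ordinal $\theta$, take the disjoint union of the
witnesses for the successor ordinals below $\theta$.

Finally, a labeling of a countable ARS uses a countable set of ordinals.
Mapping this set isomorphically onto its order type preserves decreasingness.
So every countable ARS in $\DC$ belongs to $\DC_\gamma$ for a countable
$\gamma$.
\qed
\end{proof}

Call an ARS \emph{computable} if its objects and steps are given by decision
procedures. For a single computable relation, the existence of a decreasing
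labeling is equivalent to confluence~\cite{vO94t}, which is a $\Pi^0_2$
property. Commutation of computable ARSs is a $\Pi^0_2$ property as well. Its
provability by decreasing diagrams is not even hyperarithmetical.

\begin{corollary}
The following problem is $\Pi^1_1$-hard:
\begin{center}
\begin{tabular}{l@{\quad}p{60ex}}
instance: & a computable, finitely branching, commuting ARS $\AA$, \\
question: & does $\AA$ have a decreasing labeling?
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Well-foundedness of computable trees of finite sequences of natural numbers
is $\Pi^1_1$-complete~\cite{R67}. Given such a tree $I$ with root $\epsilon$,
let $\to_\RR$ relate each node to its children and let $\to_\SS$ be empty.
Fix a computable pairing function $\langle \cdot,\cdot \rangle$. Let $i_n$ be
the extension of $i$ by $k$ if $n = 2\langle k,l \rangle$ and this extension
belongs to $I$, and let $i_n = \bot$ otherwise. Then $\AA_\epsilon$ is
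computable, uniformly in $I$. It is an instance of the problem by
Lemma~\ref{basic}. By Theorem~\ref{main} it belongs to $\DC$ if and only if
$I$ is well-founded.
\qed
\end{proof}

\section{Conclusion}
\label{conclusion}

We have shown that no fixed well-founded order can serve for all proofs of
commutation by decreasing diagrams. Every ordinal is needed, and every
countable ordinal is needed for a countable, finitely branching system. For
the latter systems, relative termination is not only a source of decreasing
labelings but also a necessary condition for their existence.

Two questions remain. The frames of Section~\ref{uncountable} grow
exponentially at limit stages, and we do not know whether every ordinal below
$\kappa^+$ is needed for systems of uncountable cardinality $\kappa$. It
would also be interesting to determine which ordinals are needed for pairs of
\emph{finite} TRSs. A simulation of Definition~\ref{construction} by rewrite
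rules suggests itself, but it would have to control the peaks of terms that
do not represent objects.

\end{document}
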